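# The Limits of Price Discrimination When Supply Is Limited

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intermediary who knows the buyers' values sends a public signal, and a seller with $k$ units then runs the revenue-optimal auction for the posterior. The buyers can receive at most the efficient welfare minus the revenue of an uninformed seller. With unlimited supply, a theorem of Bergemann, Brooks and Morris says that some signal gives them all of it. We determine how much survives a supply constraint: the worst-case loss is a factor of $(2+o(1))\ln k$. The guarantee holds for arbitrary independent values and every matroid of rank $k$, and the signal can be sampled in polynomial time. The matching impossibility holds for $k$ identical units and arbitrary signals. Our main tool resembles the *eager* order of operations from auctions with personalized reserves: we discard buyers first, and select and announce winners afterwards. We also show that there is no loss when the buyers are identically distributed, and that with $n$ buyers and $k$ units the loss is at most $n-k+1$.

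## 1 Introduction

Information about buyers lets a seller charge them more, but it can also persuade her to charge less. Bergemann, Brooks and Morris [BBM15] found exactly how far the second effect goes for a monopolist with unlimited supply. An intermediary can segment the market so that every buyer is served and the seller earns no more than before. The buyers then collect the whole difference between the efficient welfare and the original revenue. We call this difference $\mathrm{OPT}$. Later work studies the same question with several products [HS19], with quality differentiation [BHW24], and with budgets and deadlines [KM22]. In these models the buyers do not compete with each other.

In an advertising exchange they do, and the seller runs an auction. Alijani, Banerjee, Munagala and Wang [ABMW22] asked how much consumer surplus an intermediary can secure in that case. They studied a single item and showed that a factor of 2 can be lost with two buyers. They gave a constant approximation for identical regular buyers. For general independent buyers they gave an $O(\min(n\log n,K^2))$ approximation, where $K$ is the number of possible values.

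**Supply.** This leaves open how the answer depends on the number of units. For $1<k<n$ we know of no earlier guarantee or impossibility result. One might expect the loss to shrink as $k$ grows, since it vanishes when every buyer can be served. In the worst case it grows without bound.

The difficulty is that the intermediary must tell the seller enough about the competition to make her serve the right buyers. Yet a buyer whose value becomes known keeps no surplus, and she also becomes an outside option that raises the prices of the others.

We address this by announcing the winners among a random subset of the buyers, which resembles an auction studied by Paes Leme, Pál and Vassilvitskii [PPV16]. They compare the two ways of applying personalized reserves introduced in [DRY15]. A *lazy* auction selects the winner and then filters, while an *eager* auction filters and then selects. Their analysis of A/B tests uses the fact that an eager winner may be only the best of a random subset. Our random subset serves to hide information: after an eager selection, the seller cannot conclude that the losers have low values. Their trimming argument replaces a low bid by a reserve price for the other bidders. In the same spirit, we turn the announced values into personalized floors for the other buyers.

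### 1.1 Our Contributions

We give a signaling scheme that secures $\mathrm{OPT}/(2\ln k+\ln\ln k+O(1))$ for any independent values and any matroid of rank $k$ (Theorem 5). Its explicit bound is finite for every $k$ and does not depend on the number of buyers or on their distributions.

We then prove that a factor $(2-o(1))\ln k$ must be lost on some instances with $k$ identical units, whatever signal is used (Theorem 10). This settles the worst-case loss, including its leading constant. One $\ln k$ is lost because competing buyers face a common threshold. The other is lost because the number of contested units cannot be revealed without destroying the surplus on them.

Two restricted settings behave better. For identically distributed buyers, regular or not, $\mathrm{OPT}$ is attained exactly under every matroid (Theorem 12). Previously this was known for a single item and two-point distributions [ABMW22]. With $k$ units and $n$ buyers, a lazy scheme loses at most $n-k+1$ (Theorem 13).

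Finally, the schemes run in polynomial time and do not depend in an essential way on how the seller breaks ties (Propositions 14 and 15).

## 2 Preliminaries

There are $n$ buyers, and the seller may serve any independent set of a loopless matroid of rank $k\ge1$. The uniform matroid models $k$ identical units and unit-demand buyers. The values $v_i\ge0$ are independent, with finitely supported distributions $f_i$. For a vector $x\ge0$ we write $x(S)=\sum_{i\in S}x_i$, and $W(x)$ for the maximum of $x(S)$ over independent sets.

A *scheme* maps the value profile $v$ to a random public signal. As in [ABMW22], the seller then maximizes expected revenue under the posterior, subject to ex-post incentive compatibility and interim individual rationality. Until Section 5 we assume that she picks the optimal auction that is best for the buyers. The consumer surplus $\mathrm{CS}$ of a scheme is the buyers' expected total utility.

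Let $R$ be the optimal revenue without a signal. The seller can ignore the signal, so every scheme satisfies
$$\mathrm{CS}\le \mathrm{OPT}:=\mathbb E[W(v)]-R.$$
The *loss* of an instance with $\mathrm{OPT}>0$ is $\mathrm{OPT}/\sup\mathrm{CS}$, where the supremum is over schemes.

### 2.1 Optimal Auctions

Let $g$ be a distribution with support $y_1<\dots<y_m$. Its virtual values are $\varphi_g(y_m)=y_m$ and
$$\varphi_g(y_l)=y_l-(y_{l+1}-y_l)\,\frac{g(y_{l+1})+\dots+g(y_m)}{g(y_l)}\qquad(l<m).$$
Telescoping gives
$$\sum_{y\ge r}g(y)\,(\varphi_g(y)-r)=0\quad\text{for every $r$ in the support.}\tag{1}$$
The ironed virtual values are the slopes of the least concave majorant of the revenue curve. They are nondecreasing, are at most the value, and satisfy (1) with $\ge$ in place of $=$. Let $\phi_i$ be the positive part of the ironed virtual value of $f_i$, and write $\phi=(\phi_1(v_1),\dots,\phi_n(v_n))$.

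We use two facts from Myerson's theory [Mye81], in the form for finite supports [Elk07].

1. Suppose a buyer's value is independent of the others' values. Then her expected payment is at most the expectation of her virtual value times her allocation. Equality holds for a monotone rule that charges her the lowest value in her support with which she would win.
2. $R=\mathbb E[W(\phi)]$, and this is attained by an ex-post individually rational auction.

Consider a product posterior with nondecreasing virtual values. By the first fact, every optimal auction serves a set of maximum total virtual value, and every monotone rule that does so gives an optimal auction. The consumer surplus is then the expected sum, over the winners, of value minus virtual value.

### 2.2 Scores

The intermediary steers the auction by choosing the virtual values that the seller will compute.

**Definition 1 (admissible score).** A *score* is a nondecreasing function $\psi$ with $0\le\psi(y)\le y$. It is *admissible* for nonnegative weights $\mu$ if
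$$\sum_{y\ge r}\mu(y)\,(\psi(y)-r)\ge0\quad\text{for every $r$ in the support of $\mu$.}\tag{2}$$

The score $\phi_i$ is admissible for $f_i$. Admissibility is preserved when we pass to a larger score, or restrict $\mu$ to the values above a threshold.

For vectors $0\le x\le v$, define
$$\Delta(v,x)=\max\{\,v(S)-x(S):\ S\text{ independent},\ x(S)=W(x)\,\}\ \ge 0.$$
The *greedy algorithm for $x$* scans the buyers by decreasing $x_i$, breaking ties by decreasing $v_i$ and then by index. It adds each buyer who keeps the set independent. Its order agrees with the weights $x+\varepsilon v$ for small $\varepsilon>0$, so the basis it returns attains $\Delta(v,x)$.

**Lemma 2.** *Let $\pi=\pi_1\times\dots\times\pi_n$, and let $\psi_i$ be admissible for $\pi_i$. There is a further signal, with product posteriors, that yields consumer surplus at least $\mathbb E_\pi[\Delta(v,\psi)]$, where $\psi=(\psi_i(v_i))_i$.*

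The proof adapts the greedy segmentation of [BBM15]. Segmentations that treat a given value in the same way in every segment also appear in [BHW24].

*Proof.* Let a score $\psi$ be admissible for weights $\mu$ with support $y_1<\dots<y_m$. We show that $\mu$ is a positive combination of at most $m$ distributions whose virtual values are given by $\psi$.

Condition (2) at $r=y_m$ forces $\psi(y_m)=y_m$. Let $l$ be the least index with $\psi(y_l)=y_l$. Set $g=0$ above $y_l$, set $g(y_l)=1$, and for $h=l-1,\dots,1$ set
$$g(y_h)=\frac{y_{h+1}-y_h}{y_h-\psi(y_h)}\sum_{h'>h}g(y_{h'}).$$
After normalization, $g$ has virtual values $\psi$. By (1), $g$ contributes zero to the left side of (2) for every $r$ in the support of $\mu$. Subtract the largest multiple of $g$ that keeps $\mu$ nonnegative. The remainder still satisfies (2) and has a smaller support, so the claim follows by induction.

Now decompose each $\pi_i$ in this way. Independently for each buyer, draw a component conditional on her value, and publish it. Every posterior is a product with virtual values $\psi_i$. The greedy algorithm for $\psi$ is a monotone rule, so it gives an optimal auction. Averaging its consumer surplus over the signals gives $\mathbb E_\pi[\Delta(v,\psi)]$. ∎

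## 3 Lazy and Eager Announcements

For $t\in(0,1]$, define
$$\psi^t_i(y)=(1-t)\,y+t\,\phi_i(y).$$
This score keeps a fraction $t$ of the buyer's information rent. It is at least $\phi_i$, so it is admissible for $f_i$. Fix $u\in(0,1)$. There are two ways to tell the seller who the winners under $\psi^u$ are.

**Lazy Announcement**:
- Run the greedy algorithm for $\psi^u$ on all buyers.
- Publish the selected buyers and their values.

**Eager Announcement**:
- Secretly discard each buyer independently with probability $u$.
- Run the greedy algorithm for $\psi^u$ on the remaining buyers.
- Publish the selected set $A$ and the values of its members.

A lazy announcement rules out the high values of the losers. These are the values that made their virtual values low. An eager announcement leaves enough of them possible.

**Lemma 3.** *After an eager announcement the posterior is a product distribution, and $\psi_i^u$ is admissible for the posterior of every $i\notin A$.*

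*Proof.* Fix $A$ and its values. Call a value $y$ of a buyer $i\notin A$ *blocked* if $i$ is spanned by the members of $A$ who would precede her in the greedy order when $v_i=y$. The algorithm returns $A$ exactly when all members of $A$ are retained and every other buyer is either discarded or has a blocked value. The likelihood of the announcement is therefore
$$(1-u)^{|A|}\prod_{i\notin A}w_i(v_i),$$
where $w_i(y)=1$ if $y$ is blocked and $w_i(y)=u$ otherwise. So the posterior is a product, and its $i$-th factor is proportional to $w_if_i$.

For $y\ge r$ we have
$$w_i(y)\,(\psi_i^u(y)-r)\ \ge\ u\,(\phi_i(y)-r).$$
If $w_i(y)=u$, this holds because $\psi^u_i\ge\phi_i$. If $w_i(y)=1$, the left side exceeds the right by $(1-u)(y-r)\ge0$. Multiply by $f_i(y)$ and sum over $y\ge r$. The right side becomes nonnegative because $\phi_i$ is admissible for $f_i$. ∎

### 3.1 Example

**Example 4 (Eager beats lazy).** There is one item. Buyers 1 and 2 each have value 4 or 8 with equal probability, so their low value has virtual value 0. Buyer 3 has value 3. The optimal auction sells at 8 if it can, and otherwise sells to buyer 3. It leaves no surplus, and $\mathrm{OPT}=1/4$.

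Take $u=1/2$. A lazy announcement reveals either a buyer of value 8 or the entire profile. In both cases the seller takes all of the welfare.

Suppose instead that an eager announcement names buyer 3. Each of the other two buyers is then still high with probability $1/3$, and her low value has virtual value 2. Lemma 2 can raise this to 3, so that a buyer of value 4 displaces buyer 3. With probability $1/8$, both are low and buyer 3 is retained. Hence $\mathrm{CS}\ge1/8$.

## 4 The Worst-Case Loss

We first prove the guarantee, then show that it is tight, and finally turn to two settings where it improves.

**Theorem 5.** *For independent values, a matroid of rank $k$, and any $u\in(0,1)$, there is a scheme with product posteriors such that*
$$\mathrm{OPT}\le\left(1+\ln\frac1u+\frac{1+\ln k}{(1-u)^k}\right)\mathrm{CS}.$$

For $k\ge3$, take $u=1/(k\ln k)$ and use $(1-u)^k\ge1-ku$. The factor becomes $2\ln k+\ln\ln k+O(1)$. For $k=1$ and $u=0.38$ it is below $3.59$.

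The scheme is a mixture of two families. The *silent scheme* $\mathcal S_t$ makes no announcement and applies Lemma 2 to the scores $\psi^t_i$. The *eager scheme* $\mathcal E_t$ is the following.

> 1. Make an eager announcement with parameter $u$, and let $A$ be the published set.
> 2. For $i\notin A$, let $z_i$ be the smallest value of a member of $A$ on the unique circuit in $A+i$. If there is no such circuit, let $z_i=0$.
> 3. Set $x_i(y)=\max\{\psi_i^u(y),\min(y,z_i)\}$ for $i\notin A$, and $x_i(y)=y$ for $i\in A$.
> 4. Apply Lemma 2 to the scores $x_i^t(y)=(1-t)\,y+t\,x_i(y)$.

The scores in the last step are admissible. For $i\notin A$ this follows from Lemma 3, since $x_i^t\ge\psi_i^u$. For $i\in A$ the posterior is a point mass and the score equals the value.

The analysis needs two lemmas. The first is a form of the standard device of randomizing over logarithmically many scales, used for consumer surplus in [HR08].

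**Lemma 6.** *Let $0\le x\le v$ and $x^t=(1-t)v+tx$. For every $b\in(0,1]$,*
$$W(x^b)-W(x)=\int_b^1\Delta(v,x^t)\,\frac{dt}{t}.$$

*Proof.* Put $d=v-x$. The function $t\mapsto W(x^t)$ is the maximum of the finitely many affine functions $v(S)-t\,d(S)$. For all but finitely many $t$, all maximizers $S$ have the same $d(S)$. At such a $t$ the derivative is $-d(S)$, and $\Delta(v,x^t)=t\,d(S)$. Integrating from $b$ to 1 gives the claim. ∎

The second lemma says that the eager schemes recover the welfare that $\psi^u$ gives up.

**Lemma 7.** *Let $S$ be the greedy basis for $\psi^u$ on all buyers. Then*
$$(1-u)^k\,\mathbb E[W(v)-v(S)]\ \le\ \mathrm{CS}(\mathcal E_1)+\int_{1/k}^1\mathrm{CS}(\mathcal E_t)\,\frac{dt}{t}.$$

We derive the theorem from Lemma 7 before proving the lemma.

*Proof of Theorem 5.* On every profile, Lemma 6 gives
$$W(v)-W(\phi)=\big[W(v)-v(S)\big]+\Delta(v,\psi^u)+\int_u^1\Delta(v,\psi^t)\,\frac{dt}{t}.$$
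Take expectations and apply Lemmas 2 and 7:
$$\mathrm{OPT}\le\frac{1}{(1-u)^k}\left(\mathrm{CS}(\mathcal E_1)+\int_{1/k}^1\mathrm{CS}(\mathcal E_t)\frac{dt}{t}\right)+\mathrm{CS}(\mathcal S_u)+\int_u^1\mathrm{CS}(\mathcal S_t)\frac{dt}{t}.$$
The weights on the right add up to the factor in the theorem. Publicly draw one scheme with probability proportional to its weight, and run it. ∎

*Proof of Lemma 7.* Fix $v$. With probability $(1-u)^k$ no member of $S$ is discarded, and then $A=S$. We work on this event. On its complement we use only $\Delta\ge0$.

Let $i\notin S$. Every other member $j$ of the circuit in $S+i$ precedes $i$ in the greedy order. Thus $\psi_i^u(v_i)\le\psi_j^u(v_j)\le v_j$, and so
$$x_i=\min(v_i,z_i).$$
No buyer outside $S$ has a larger $x$-weight than any other member of her circuit. Hence $S$ is a maximum-weight basis for $x$, and $W(x)=v(S)$.

Put $d=v-x$, which vanishes on $S$. Suppose $d_i>0$, so that $x_i=z_i$. Exchanging $i$ for the member of her circuit with value $z_i$ gives another maximum-weight basis for $x$. Therefore $\Delta(v,x)\ge\max_i d_i$. A basis has $k$ elements, so
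$$W(v)-W(x^{1/k})\le k\cdot\frac1k\max_i d_i\le\Delta(v,x).$$
Adding the identity of Lemma 6 with $b=1/k$ gives
$$W(v)-v(S)\le\Delta(v,x)+\int_{1/k}^1\Delta(v,x^t)\,\frac{dt}{t}.$$
Take expectations over $v$ and the discarded set, and apply Lemma 2 to each announcement. ∎

### 4.1 Lower Bound Examples

In our examples every buyer has at most two possible values. For such buyers, correlated posteriors do not help the intermediary. This extends an observation made for two buyers in [ABMW22], and rests on the side bets of Crémer and McLean [CM88].

**Lemma 8.** *If every buyer has at most two possible values, then every scheme can be refined to one with product posteriors and at least the same consumer surplus.*

*Proof.* Fix a posterior. Call a buyer *exposed* if her value is not independent of the vector of the other values. The unexposed buyers are mutually independent, and independent of the exposed ones. Let $\chi_i$ be the value of $i$ if she is exposed, and her posterior virtual value otherwise. Each $\chi_i$ is nondecreasing.

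By individual rationality and the first fact in Section 2.1, revenue is at most the expected total of $\chi$ over the winners. The resulting bound $\mathbb E[W(\chi^+)]$ is attained as follows. Run the greedy algorithm on the buyers with $\chi_i\ge0$, and charge threshold payments. The two types of an exposed buyer have different, hence linearly independent, beliefs about the others. So some function of the others' bids has conditional expectation equal to her interim utility for both of her types. Adding this function to her payment preserves ex-post incentive compatibility and makes her interim utility zero.

Every optimal auction therefore serves a set maximizing $\chi$, and its consumer surplus is the expected total of $v-\chi$ over the winners. Now publish the values of the exposed buyers. The posteriors become products with virtual values $\chi$. The best tie-breaking for the buyers then gives at least the same surplus. ∎

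The first example shows where one logarithm comes from. We call a buyer with a deterministic value *steady*.

**Example 9.** *With $k$ units, the loss can be arbitrarily close to $H_k=1+\frac12+\dots+\frac1k$.*

*Proof.* Take $k$ steady buyers with values $1-1/m$, for $m=1,\dots,k$. Add $k$ buyers who have value $1/\delta$ with probability $\delta$, and value 1 otherwise. Their low value has virtual value 0. The profile on which they are all low shows that $\mathrm{OPT}\ge(1-\delta)^kH_k$.

Under a product posterior, only a low buyer can have a value different from her virtual value. If $m\ge1$ low buyers win, then some steady buyer of value at least $1-1/m$ loses. Each low winner then has virtual value at least $1-1/m$, so together they contribute at most 1. By Lemma 8, every scheme has $\mathrm{CS}\le1$. Let $\delta\to0$. ∎

In Example 9 the number of steady buyers who can be displaced ranges from $k$ down to 1. To double the bound we make the number of contested units random. The *expected* number of displaced buyers can then range from about $k$ down to about $1/k$.

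**Theorem 10.** *For every $\varepsilon\in(0,1)$ there are instances with $k$ identical units in which $\mathrm{OPT}\ge(2-\varepsilon-o(1))\ln k$, while every scheme has $\mathrm{CS}\le1+o(1)$, as $k\to\infty$.*

**The instance.** Set
$$N=\lfloor k/2\rfloor,\qquad M=k-N,\qquad\lambda=\ln^4k,\qquad q=\lambda/N,\qquad\eta=k^{-\varepsilon/12}.$$
Let $Z$ be a Poisson variable with mean
$$\lambda'=\frac{(\lambda+\eta)(1+\eta^6)}{1-\eta^4}=\lambda+o(1).$$
For integers $j\ge1$ define
$$T(j)=\mathbb E[(M+Z-j+1)^+],\qquad D_j=1/T(j).$$
The numbers $D_j$ are increasing. Let $J$ be the largest index with $T(J)\ge k^{-1+\varepsilon}$, and let $a=D_J\le k^{1-\varepsilon}$. There are three groups of buyers.

- $J$ *steady* buyers have the values $a-D_1,\dots,a-D_J$.
- $N$ *strong* buyers have value $a$ with probability $q$, and $a/(1-q)$ otherwise.
- $k$ *weak* buyers have value $a$ with probability $1-k^{-2}$, and $ak^2$ otherwise.

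A strong or weak buyer is *low* if her value is $a$, and *high* otherwise. Under the prior, the low value has virtual value 0 in both groups. Let $X$ be the number of low strong buyers.

Under a product posterior, a low buyer $i$ has virtual value $a-\rho_i$ for some $\rho_i\in[0,\infty]$. All other virtual values equal the values. Rank the buyers by virtual value, breaking ties against steady buyers and then by index. The *winners* are those among the first $k$ whose virtual value is nonnegative. Let $U$ be the sum of $\rho_i$ over the low winners. The consumer surplus of the posterior is $\mathbb E[U]$, and always $U\le ka\le k^2$.

The next lemma allows the numbers $\rho_i$ to be unrelated to the probabilities.

**Lemma 11.** *Fix any numbers $\rho_i$. If the values are drawn independently and $X$ is stochastically dominated by $Z$, then $\mathbb E[U]\le1$.*

We again prove the theorem first.

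*Proof of Theorem 10.* **The benchmark.** Suppose that all weak buyers are low, which has probability $1-o(1)$. The high strong buyers leave $M+X$ units. The efficient allocation gets $a$ from each of them. The maximizer of $\phi$ fills them with steady buyers for as long as these last. Hence
$$\mathrm{OPT}\ge(1-o(1))\sum_{j=1}^JD_j\Pr[M+X\ge j].\tag{3}$$

Let $p$ be the mass function of $Z$, and let $h_0=(1+1/\ln k)\lambda$. By the Chernoff bound, both $\Pr[Z>h_0]$ and $\mathbb E[(M+Z)\mathbf 1\{Z>h_0\}]$ are $k^{-\omega(1)}$. In particular $J\le k$ for large $k$. Uniformly over integers $0\le h\le h_0$,
$$\Pr[X=h]\ \ge\ \frac{\lambda^h}{h!}\Big(1-\frac hN\Big)^h(1-q)^N\ \ge\ (1-o(1))\,p(h),$$
because $\lambda^2/N\to0$ and $\lambda'-\lambda\to0$. Since $D_j\le k$, we may replace $X$ by $Z$ in (3), at the cost of a factor $1-o(1)$ and an additive $o(1)$.

Next, $\Pr[M+Z\ge j]=T(j)-T(j+1)$, so the $j$-th term becomes $1-T(j+1)/T(j)$. For $h\le h_0$ we have $p(h+1)/p(h)=\lambda'/(h+1)\ge1-o(1)$. Therefore
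$$T(j+1)\ge\sum_{h\le h_0}p(h+1)\,(M+h-j+1)^+\ge(1-o(1))\big(T(j)-k^{-\omega(1)}\big).$$
Thus $T(j+1)/T(j)\to1$ uniformly over $j\le J$. It follows that
$$\sum_{j=1}^J\Big(1-\frac{T(j+1)}{T(j)}\Big)\ge(1-o(1))\ln\frac{T(1)}{T(J+1)}.$$
Since $T(1)\ge k/2$ and $T(J+1)<k^{-1+\varepsilon}$, we get $\mathrm{OPT}\ge(2-\varepsilon-o(1))\ln k$.

**The surplus.** By Lemma 8 we may assume that the posteriors are products. Given a signal, let $q_i$ be the posterior probability that strong buyer $i$ is low. Call her *hidden* if $q_i\le\eta^6$. If she is not hidden, then
$$\rho_i=\frac{aq}{1-q}\cdot\frac{1-q_i}{q_i}\ \le\ d:=\frac{2aq}{\eta^6}=O(\lambda k^{-\varepsilon/2}).$$

Changing such a buyer from high to low increases $U$ by at most $d$. Indeed, if she still wins, she adds $\rho_i$. If she stops winning, at most one buyer replaces her. That buyer ranks ahead of her, and so adds at most $\rho_i$. If she was not winning, nothing changes.

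Let $U'$ be the value of $U$ after all non-hidden strong buyers are made high, with the numbers $\rho_i$ kept fixed. Then $U\le U'+dX$. Averaged over signals, the last term contributes $d\lambda=o(1)$.

Let $\Lambda$ be the sum of $q_i$ over the hidden buyers. We show that $\Lambda$ is almost never much larger than $\lambda$. Under the prior,
$$\mathbb E\big[(1+\eta^{-2})^X\big]\le\exp(\lambda\eta^{-2}).$$
Given the signal, the inequality $\ln(1+y)\ge y(1-y)$ gives
$$\mathbb E\big[(1+\eta^{-2})^X\mid\text{signal}\big]\ge\prod_{i\text{ hidden}}(1+q_i\eta^{-2})\ge\exp\big(\Lambda\eta^{-2}(1-\eta^4)\big).$$
By Markov's inequality, $\Lambda(1-\eta^4)\le\lambda+\eta$ except with probability $e^{-1/\eta}$. The exceptional signals contribute at most $k^2e^{-1/\eta}=o(1)$.

Consider any other signal. A Bernoulli variable with mean $q_i\le\eta^6$ is stochastically dominated by a Poisson variable with mean $-\ln(1-q_i)\le q_i(1+\eta^6)$. Also $\Lambda(1+\eta^6)\le\lambda'$. So the number of low hidden buyers is stochastically dominated by $Z$. Lemma 11 gives $\mathbb E[U'\mid\text{signal}]\le1$, and hence $\mathrm{CS}\le1+o(1)$. ∎

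*Proof of Lemma 11.* Number the strong and weak buyers $s=1,2,\dots$ by increasing $\rho$, breaking ties by index. Let $c_s$ be the number of weak buyers among the first $s$. Let $X_s$ be the number of low strong buyers after position $s$, so that $c_0=0$ and $X_0=X$. For all integers $j$, define
$$G_s(j)=\mathbb E[(M+X_s-c_s-j+1)^+].$$
The hypothesis gives $G_0(j)\le T(j)$ for $j\ge1$.

A buyer with $\rho_s>a$ never wins when she is low. For each other buyer, let $j_s\le J$ be the least index with $D_{j_s}\ge\rho_s$. The indices $j_s$ are nondecreasing in $s$.

Suppose buyer $s$ is low. All buyers in earlier positions rank ahead of her, whether they are high or low. So do the high strong buyers in later positions, and $j_s-1$ steady buyers. This makes at least $N-X_s+c_s+j_s-2$ buyers, so she wins only if
$$M+X_s\ge c_s+j_s-1.$$
If she is weak, the probability of this inequality is exactly $G_{s-1}(j_s)-G_s(j_s)$. If she is strong, the same difference is the probability that she is low and the inequality holds. Therefore
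$$\mathbb E[U]\le\sum_{s:\,\rho_s\le a}D_{j_s}\big(G_{s-1}(j_s)-G_s(j_s)\big).$$

Terms with $G_0(j_s)=0$ vanish, and they come last. Let the remaining terms be $s=1,\dots,m$, and assume $m\ge1$, since otherwise we are done. Put $Q_s(j)=G_s(j)/G_0(j)$ wherever $G_0(j)>0$. Since $D_j\le1/G_0(j)$,
$$\begin{aligned}\mathbb E[U]&\le\sum_{s=1}^m\big(Q_{s-1}(j_s)-Q_s(j_s)\big)\\&=1-Q_m(j_m)+\sum_{s=1}^{m-1}\big(Q_s(j_{s+1})-Q_s(j_s)\big).\end{aligned}$$

It remains to show that $Q_s(j)$ is nonincreasing in $j$. The sequence $y\mapsto y^+$ on the integers is log-concave, and convolution with a Bernoulli law preserves log-concavity [KG71]. So $G_s$ is log-concave. It is positive up to some index and zero afterwards. Hence, for each integer $y\ge0$, the ratio $G_s(j-y)/G_s(j)$ is nondecreasing in $j$ where $G_s(j)>0$.

Finally, $G_0(j)=\mathbb E[G_s(j-Y)]$, where $Y=c_s+X_0-X_s\ge0$ is independent of $X_s$. So $G_0/G_s$ is nondecreasing where $G_s>0$, and $Q_s$ is zero from there on. ∎

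Theorems 5 and 10 together show that the worst-case loss with $k$ units is $(2+o(1))\ln k$.

### 4.2 Restricted Settings

The hard instances need buyers of different kinds, and many more buyers than units. We now remove each of these features in turn.

**Identical Buyers.** When the buyers share a distribution, competition costs them nothing.

**Theorem 12.** *If the values are independent and identically distributed, then under any matroid the silent scheme $\mathcal S_1$ has $\mathrm{CS}=\mathrm{OPT}$.*

*Proof.* All buyers have the same nondecreasing score $\phi_i$, and ties in score are broken by value. So the greedy algorithm for $\phi$ scans the buyers by decreasing value, and its basis is optimal for both $\phi$ and $v$. Hence $\Delta(v,\phi)=W(v)-W(\phi)$. Apply Lemma 2. ∎

**Few Losers.** When almost everyone is served, we can proceed lazily, by ranking the buyers and revealing the lowest ones. Revealing the lowest buyers goes back to Ronen's lookahead auction [Ron01], and the schemes of [ABMW22] also screen buyers by rank.

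**Theorem 13.** *With $k$ identical units and $n\ge k$ buyers, the loss is at most $n-k+1$.*

*Proof.* Let $\ell=n-k$. Sort the values as $v_1\le\dots\le v_n$, breaking ties by a fixed order on the buyers, and put $v_0=0$. For $j=0,\dots,\ell$, the $j$-th scheme publishes the identities and values of the $j$ lowest buyers. Each other posterior is the prior restricted to the values above a threshold, so the joint posterior is a product. Apply Lemma 2 with
$$y^j_i=v_i\quad(i\le j),\qquad y^j_i=\max(\phi_i(v_i),v_j)\quad(i>j).$$
Then $y^0=\phi$. Put $y^{\ell+1}=v$.

Let $S_j$ consist of $k$ buyers $i>j$ with the largest scores $y^j_i$. This set is optimal for $y^j$. If $j<\ell$, then passing to $y^{j+1}$ raises the scores of all $i>j$ to the common floor $v_{j+1}$ and leaves the others unchanged. So $S_j$ is also optimal for $y^{j+1}$, and $W(y^{j+1})\le v(S_j)$. For $j=\ell$ this inequality holds because $S_\ell$ is efficient. Therefore
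$$\Delta(v,y^j)\ge v(S_j)-W(y^j)\ge W(y^{j+1})-W(y^j).$$
Summing over $j$ and taking expectations, the surpluses of the $\ell+1$ schemes add up to at least $\mathrm{OPT}$. ∎

For $n=k$ this recovers the consumer-optimal outcome of [BBM15]. For two buyers and one item it matches the lower bound of 2 in [ABMW22].

## 5 Computing the Signals

An optimal scheme solves a linear program with a variable for every posterior. The schemes above are much simpler to run. We count real arithmetic operations, including exponentials, logarithms and uniform random draws.

**Proposition 14.** *Given $v$, the signals in Theorems 5, 12 and 13 can be sampled with a number of operations and independence tests polynomial in $n$ and the support sizes.*

*Proof.* The scores $\phi_i$ come from a convex hull computation. The parameter $t$ is either a fixed number or has a uniformly distributed logarithm. The set $A$, the blocked values and the floors $z_i$ take polynomially many independence tests. For a buyer with $m$ possible values, the decomposition in Lemma 2 has at most $m$ rounds of $O(m)$ operations. ∎

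All of these schemes have product posteriors. Their guarantees therefore also hold if the seller may use Bayesian incentive compatible auctions, or must use ex-post individually rational ones. The assumption on tie-breaking can be dropped as well.

**Proposition 15.** *For every $\varepsilon>0$, a $1-\varepsilon$ fraction of each guarantee in Theorems 5, 12 and 13 can be secured whichever optimal auction the seller runs.*

*Proof.* Each guarantee is an average, over schemes, of a quantity $\mathbb E[\Delta(v,\psi)]$. Fix a scheme that attains at least the average. It has finitely many signals. In its application of Lemma 2, replace every score $\psi$ by the larger score $(1-\gamma)\psi+\gamma v$.

For small enough $\gamma\in(0,\varepsilon)$, every set that maximizes the new scores maximizes $\psi$, and maximizes $v$ among such sets. Every optimal auction serves a set of this kind. The total of value minus new score on that set is $(1-\gamma)\Delta(v,\psi)$. ∎

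## 6 Conclusion

The order of filtering and selecting matters for information as it does for revenue. Selecting from a random subset tells the seller where the competition lies while keeping the losers' values in doubt. With $k$ units this leads to a loss of $(2+o(1))\ln k$, and no signal does better in the worst case.

Our bounds do not determine the lower-order terms or the exact loss for small $k$. For a single item it lies between 2 and 3.59. The impossibility for correlated posteriors uses the seller's side bets, so for an ex-post individually rational seller we have proved it only for product posteriors. Finally, Lemma 3 relies on the greedy algorithm, and we do not know what replaces it beyond matroids.
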